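\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Sec}{\mathop{{\rm{\mathbb S}ec}}\nolimits}
\newcommand{\Span}[1]{\langle#1\rangle}
\newcommand{\codim}{\operatorname{codim}}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{From non defectivity to Comon's conjecture for partially symmetric tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

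\begin{abstract}
The generic Comon problem asks whether a general tensor with prescribed
symmetries has a shorter decomposition when the summands are allowed to
break them. We prove that it does not for three classes of partially
symmetric formats, in every non defective rank up to and including the
generic one. One further non defective step gives uniqueness among all
decompositions. In particular we determine, for every $n\geq 3$, the
tensor rank of a general $n\times n\times n$ tensor with symmetric slices.
\end{abstract}

\maketitle

\section*{Introduction}

A tensor with symmetries has two natural ranks. Its \emph{rank} is the
least number of decomposable tensors that add up to it. Its
\emph{symmetric rank} is the least number when every summand must have
the same symmetries as the tensor. For general tensors the second
notion is governed by the secant varieties of Segre--Veronese
varieties. Casarotti and Mella \cite{CM} discovered that the
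dimensions of these varieties also control uniqueness, and Massarenti
and Mella \cite{MM} removed the lower bound on the rank from their
theorem. These results only compare symmetric decompositions with one
another. They leave open whether a non symmetric decomposition could be
as short, or shorter.

Comon's conjecture \cite{CGLM}, extended to partially symmetric tensors
in \cite{BGL}, predicted that the two ranks agree. It fails for special
tensors, see \cite{Lo} and the account in \cite{Li}, but it is expected
to hold for general ones \cite{CMM}. For tensors with symmetric slices
the issue goes back to Carroll and Chang \cite{CC}, who fitted their
INDSCAL model with an algorithm that ignores the symmetry, see
\cite{tBK} \cite{tBSR}. Positive answers are known for pencils
\cite{BL}, for some small formats, and for ranks low enough to be
detected by flattenings or Kruskal type criteria \cite{CMM} \cite{COV},
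see also the survey in \cite{GOV}. For tensors of order three and side
$n$ these criteria stop at ranks linear in $n$, whereas the generic rank
is quadratic. Very recently Li \cite{Li} reached the generic rank in a
related problem: a general cubic form has no shorter decomposition
with summands $a\otimes a\otimes b$ than with cubes.

Here the summands are arbitrary decomposable tensors. Let
$\cS=S^{d_1}V_1\otimes\cdots\otimes S^{d_r}V_r$ and $n_i=\dim V_i$. Let
$X\subset\p(\cS)$ be the Segre--Veronese variety and $Y\supset X$ the
Segre variety of all decomposable tensors of the same format. We call
$\cS$ \emph{admissible} if one of the following holds:
\begin{itemize}
\item[A)] $\cS=S^2V_1\otimes V_2\otimes\cdots\otimes V_r$, with
  $n_1\geq3$ and $\sum_{i\geq2}(n_i-1)\geq n_1-1$;
\item[B)] $\dim Y\geq 2n\codim_YX$, where $n$ is the largest $n_i$ with
  $d_i\geq2$;
\item[C)] $d_r=1$ and $n_r\geq 4L^2\sum_{d_i\geq2}d_i^3n_i$, where
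  $L=\sum_{i<r}d_i\log_2n_i$.
\end{itemize}

\begin{theorem}
Let $\cS$ be admissible and $h\leq\lceil\dim\cS/(\dim X+1)\rceil$. If
$X$ is not $h$-defective, a general tensor in $\Sec_h(X)$ has rank $h$.
If the $(h+1)$-secant map of $X$ is generically finite, this tensor is a
sum of $h$ decomposable tensors in exactly one way.
\end{theorem}

Condition A) covers the cubical tensors of order and side at least
three that are symmetric in two modes. In order three the
defectivity problem is solved, and the result is unconditional.

\begin{theorem}
Let $n\geq3$ and $\rho=\frac{n^2(n+1)}{2(2n-1)}$. A general
$n\times n\times n$ tensor with symmetric slices has rank
$\lceil\rho\rceil$, equal to its symmetric rank. For
$h\leq\lfloor\rho\rfloor-1$ a general such tensor of symmetric rank $h$
has rank $h$ and a unique minimal decomposition.
\end{theorem}

The rank here is asymptotic to $n^2/4$, while counting the parameters of
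arbitrary summands only gives the lower bound $n^2/6$. Condition B)
allows a positive proportion of the modes to be symmetric. Condition C)
allows linear systems of forms of any fixed degree in $n$ variables, once
the number of forms exceeds a constant times $n\log^2n$. We do not settle
the problem for fully symmetric tensors, see Remark~\ref{rmk:limits}.

Everything follows from one estimate: the tensors in $\cS$ of rank $s$
depend on at most $s(\dim X+1)$ parameters. In case A) we count pairs
made of a decomposition and a skew form vanishing on it. This incidence,
and the use of a general flag to study excess components, are adapted
from \cite[Sections 2 and 3]{Li}. We bound the codimension of the skew
forms by the span of their singular locus, and we replace the components
that carry too many summands by their linear span. In case B) we bound
a tangent space by means of a Pl\"ucker relation. In case C) the main
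tool is an isoperimetric estimate for products in a function field.

Section~\ref{sec:notation} fixes the language. The estimate and the first
theorem are proved in Section~\ref{sec:main}.
Section~\ref{sec:application} combines them with known results on
defectivity.

\section{Notation}\label{sec:notation}

The ground field is $\C$. We assume that $n_i\geq2$ for all $i$ and
$d_i\geq 2$ for some $i$. Set
$$\cW=V_1^{\otimes d_1}\otimes\cdots\otimes V_r^{\otimes d_r},\qquad
N=\dim\cS,\qquad x=\dim X,\qquad y=\dim Y.$$
Thus $Y\subset\p(\cW)$ and $X=Y\cap\p(\cS)$. The tensor factors of $\cW$
are its \emph{modes}, and the $d_i$ copies of $V_i$ form the $i$-th
\emph{block}. For a subscheme $Z$ of a projective space, $\Span{Z}$ is
its span as a \emph{vector} space. We often denote a point and a vector
representing it by the same letter.

Recall that $X$ is \emph{$h$-defective} if the affine cone over
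$\Sec_h(X)$ has dimension less than $\min\{N,h(x+1)\}$. The $h$-secant
map is generically finite exactly when this cone has dimension $h(x+1)$.
The variety $X$ is \emph{$h$-identifiable} if a general point of the cone
is a sum of $h$ points of the cone over $X$ in only one way, up to order.

\begin{thm}[{\cite{MM}}]\label{thm:MM}
An irreducible non degenerate variety with generically finite Gauss map
and generically finite $(h+1)$-secant map is $h$-identifiable.
\end{thm}

Our $X$ is smooth and not linear, so its Gauss map is finite.

\begin{dfn}
A \emph{family of length $s$} is an irreducible locally closed set $\cD$
of $s$-tuples of decomposable tensors, such that the sum of each tuple
lies in $\cS$ and has rank $s$. We write $w(\cD)$ for the dimension of
the set of these sums in $\cS$.
\end{dfn}

We freely replace a family by a dense open subset. By Chevalley's
theorem finitely many families contain all the minimal decompositions
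of the rank $s$ tensors in $\cS$.

\begin{rmk}\label{rmk:minimal}
If we delete one mode from all the summands of a minimal decomposition,
the resulting tensors are linearly independent. Otherwise one summand
could be absorbed into the others.
\end{rmk}

\begin{dfn}
A family is \emph{asymmetric} if it has positive length and none of its
summands lies on $X$.
\end{dfn}

\begin{rmk}\label{rmk:asymmetric}
Suppose that exactly $s'>0$ summands of a general member of $\cD$ lie
outside $X$. They form a minimal decomposition of a tensor in $\cS$. So
they define an asymmetric family $\cD'$ of length $s'$, with
$$w(\cD)\leq w(\cD')+(s-s')(x+1).$$
\end{rmk}

Finally, fix two modes in the $i$-th block and let $a,b$ be the
corresponding factors of a point of $Y$. For $z,z'\in V_i^*$ we write
$a(z),b(z)$ for the values of $z$ on the two factors, and set
$$\omega(z,z')=a(z)b(z')-a(z')b(z).$$
We denote by $\Omega$ the span of these forms. The product of an element of
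$\Omega$ with a multilinear form in the other modes vanishes on $\cS$.

\section{Relation between rank and symmetric rank}\label{sec:main}

We begin with case A). Let $V$ be a space of dimension $m$, and
$X'\subset\p(C)$ a smooth irreducible non degenerate variety of dimension
$k-1$. In case A) we have $V=V_1$, and $X'$ is the Segre variety of the
remaining modes. Then
$$\cS=S^2V\otimes C,\qquad x+1=m+k-1,\qquad k\geq m\geq3.$$
Let $T_c\subset C$ be the affine tangent space to $X'$ at $c$, and set
$\Sigma=\p(V)\times X'\subset\p(V\otimes C)$.

Let $M=(\bigwedge^2V\otimes C)^*$. We view $g\in M$ as a trilinear form,
skew in the first two arguments, and define
$$Z(g)=\{(a,c)\in\Sigma\mid g(a,\cdot,c)=0\}.$$
This is the zero locus of a section of a bundle of rank $m-1$. So each
irreducible component has dimension $k-1+e$ for some $e\geq0$, which we
call its \emph{excess}. A triple $(a,b,c)$ with $c\in X'$ is
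\emph{singular} for $g$ if
$$g(a,\cdot,c)=g(b,\cdot,c)=0,\qquad g(a,b,T_c)=0.$$
Let $\Lambda(g)$ be the span of the tensors $(a\wedge b)\otimes c$ over
all singular triples. The first lemma is the classical biduality
computation.

\begin{lem}\label{lem:dual}
If $g$ is a general point of an irreducible variety $\cG\subset M$, then
$\codim\cG\geq\dim\Lambda(g)$.
\end{lem}

\begin{proof}
Consider the variety of quadruples $(g,a,b,c)$ with $g\in\cG$ and
$(a,b,c)$ singular for $g$. By generic smoothness, its projection to
$\cG$ is a submersion at a dense set of points of the general fiber. At
such a point, lift $g'\in T_g\cG$ and differentiate the identity
$g(a,b,c)=0$. The triple is singular, so what remains is $g'(a,b,c)=0$.
Hence $T_g\cG$ annihilates $\Lambda(g)$.
\end{proof}

Write $K_c=\ker g(\cdot,\cdot,c)\subset V$. A component of $Z(g)$ is the
closure of the union of the spaces $\p(K_c)\times\{c\}$, for $c$ general
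in its image in $X'$. We call the general value of $\dim K_c$ the
\emph{corank} of the component.

\begin{lem}\label{lem:cuts}
Let $Z_1,\ldots,Z_s$ be components of $Z(g)$, not necessarily distinct,
of excesses $e_l$ and coranks $f_l$. Set
$\sigma_l=\dim\Span{Z_1,\ldots,Z_l}-\dim\Span{Z_1,\ldots,Z_{l-1}}$. Then
$f_l\geq e_l+1$ and
$$\dim\Lambda(g)\geq\sum_l\sigma_l\sum_{j=1}^{e_l}\Bigl(1-\frac{j}{f_l}\Bigr)
\geq\frac12\sum_le_l\sigma_l.$$
\end{lem}

\begin{proof}
Let $(a,c)\in Z_l$. The map
$$V\oplus T_c\to V^*,\qquad (a',c')\mapsto g(a',\cdot,c)+g(a,\cdot,c')$$
has a kernel of dimension at least $k+e_l+1$. So the annihilator
$B_{a,c}\subset V$ of its image has dimension at least $e_l+1$. It
consists of the $b$ for which $(a,b,c)$ is singular. In particular
$a\in B_{a,c}\subset K_c$. This gives $f_l\geq e_l+1$, and hence the
second inequality.

Take a general basis $z_1,\ldots,z_m$ of $V^*$, and let $U_j$ be the
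common kernel of $z_1,\ldots,z_j$. Filter $\Lambda(g)$ by the subspaces
$$\Lambda_j=\Lambda(g)\cap\bigl(\textstyle\bigwedge^2U_{j-1}\otimes C\bigr).$$
Contraction with $z_j$ defines a map
$\Lambda_j/\Lambda_{j+1}\to V\otimes C$. Let $H_{j,l}$ be the span of the
spaces $(K_c\cap U_j)\otimes c$, for $c$ general in the image of $Z_l$.
We show that the image of this map contains $H_{j,l}$ whenever
$j\leq e_l$.

The tuples $(a,c,z_1,\ldots,z_j)$ with $(a,c)\in Z_l$ and $a\in U_j$ form
an irreducible variety. At its general point $z_1,\ldots,z_j$ are
independent on $B_{a,c}$, because $\dim B_{a,c}/\Span{a}\geq j$. We also
reach a general point by choosing first the $z_i$, then $c$, and then
$a\in K_c\cap U_j$. So for such a general $(a,c)$ there is
$b\in B_{a,c}\cap U_{j-1}$ with $z_j(b)=1$. The element
$(b\wedge a)\otimes c$ of $\Lambda_j$ contracts to $a\otimes c$, as
required.

Let $\overline H_{j,l}$ be the image of $H_{j,l}$ modulo
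$\Span{Z_1,\ldots,Z_{l-1}}$. We have obtained
$$\dim\Lambda(g)\geq\sum_j\ \sum_{l:\,e_l\geq j}\dim\overline H_{j,l}.$$
Fix $l$ and put $f=f_l$. For general $c$ let $v_1(c),\ldots,v_f(c)$ be the
basis of $K_c$ dual to $z_1,\ldots,z_f$. Let $F_i$ be the span of all the
$v_i(c)\otimes c$ in the same quotient. The $z_i$ are general, so the
submodular function $I\mapsto\dim\sum_{i\in I}F_i$ depends only on $|I|$.
It is therefore a concave function of $|I|$, with value $0$ at $0$ and
$\sigma_l$ at $f$. Since $\overline H_{j,l}=\sum_{i>j}F_i$, we get
$\dim\overline H_{j,l}\geq(1-j/f)\sigma_l$.
\end{proof}

\begin{pro}\label{pro:A}
In case A), let $\cD$ be a family of decompositions
$T=\sum_{l=1}^sa_l\otimes b_l\otimes c_l$. Let $\cP\subset\Sigma^s$ be the
closure of the set of tuples $((a_l,c_l))_l$. Then:
\begin{itemize}
\item[i)] $w(\cD)\leq s(x+1)$;
\item[ii)] if equality holds, $\cP$ is invariant under permutations of
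  the $s$ points;
\item[iii)] if equality holds and $\cP=\Sigma^s$, all the summands lie
  on $X$.
\end{itemize}
\end{pro}

\begin{proof}
i) For a subspace $E\subset V\otimes C$, let $E^{(1)}\subset\cS$ be the
space of tensors whose contractions in the second mode lie in $E$. It is
the kernel of the skew symmetrization
$E\otimes V\to\bigwedge^2V\otimes C$. For $E\subset E'$ we have
\begin{equation}\label{eq:enlarge}
\dim E'^{(1)}\leq\dim E^{(1)}+m\dim(E'/E).
\end{equation}

For a member of $\cD$ take $E=\Span{a_l\otimes c_l}_l$. It has dimension
$s$ by Remark~\ref{rmk:minimal}, and $T\in E^{(1)}$. We may assume that
$p=\dim E^{(1)}$ is constant on $\cD$. The forms $g$ such that $Z(g)$
contains all the $(a_l,c_l)$ make up a space of dimension
\begin{equation}\label{eq:G}
\dim M-ms+p.
\end{equation}
These spaces form a vector bundle over $\cD$. Let $\cG$ be the closure of
its image in $M$, and $\gamma=\codim\cG$.

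The resulting pairs $(T,g)$ form a set of dimension at least
$w(\cD)+\dim M-ms+p$. Fix a general $g\in\cG$. There is then an
irreducible subset $\cD_g\subset\cD$, all of whose points $(a_l,c_l)$ lie
on $Z(g)$, such that
\begin{equation}\label{eq:lower}
w(\cD_g)\geq w(\cD)-ms+p+\gamma.
\end{equation}
Along $\cD_g$ the point $(a_l,c_l)$ stays in one component $Z_l$ of
$Z(g)$, say of excess $e_l$ and corank $f_l$.

For $J\subset\{1,\ldots,s\}$ put $E_J=\Span{Z_l}_{l\in J}$ and
$\sigma(J)=\dim E_J$. Once the points with $l\notin J$ are fixed, the
space $E'=E+E_J$ is fixed too. Moreover $T\in E'^{(1)}$ and
$\dim(E'/E)\leq\sigma(J)-|J|$. By \eqref{eq:enlarge},
\begin{equation}\label{eq:upper}
w(\cD_g)\leq\sum_{l\notin J}(k-1+e_l)+p+m(\sigma(J)-|J|).
\end{equation}
Together with \eqref{eq:lower} this gives
\begin{equation}\label{eq:main}
w(\cD)-s(m+k-1)\leq\sum_{l\notin J}e_l-\gamma+m\sigma(J)-(m+k-1)|J|.
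\end{equation}

Set $I_j=\{l\mid e_l\geq j\}$. Among the subsets of $I_1$ that minimize
$\sigma(J)-2|J|$, choose a maximal one $J$. Then, for all $j\geq1$,
\begin{equation}\label{eq:J}
\sigma(J)\leq2|J|,\qquad \sigma(J\cup I_j)-\sigma(J)\geq2|I_j\setminus J|.
\end{equation}
List the indices in $J$ first, and the others by decreasing excess.
Lemmas~\ref{lem:dual} and~\ref{lem:cuts} yield
\begin{equation}\label{eq:gamma}
\begin{aligned}
\gamma\geq\dim\Lambda(g)
&\geq\frac12\sum_{l\in J}e_l\sigma_l
+\frac12\sum_{j\geq1}\bigl(\sigma(J\cup I_j)-\sigma(J)\bigr)\\
&\geq\frac12\sigma(J)+\sum_{l\notin J}e_l.
\end{aligned}
\end{equation}
Substituting in \eqref{eq:main} we conclude that
$$w(\cD)-s(m+k-1)\leq\bigl(m-\tfrac12\bigr)\sigma(J)-(m+k-1)|J|
\leq(m-k)|J|\leq0.$$

ii) Assume that equality holds. Then \eqref{eq:upper} and
\eqref{eq:gamma} are equalities, and so are the inequalities
\eqref{eq:J}. By maximality $J=I_1$.

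\begin{claim}
The set $J$ is empty.
\end{claim}

Suppose not. We have $\gamma=\dim\Lambda(g)=\sigma(J)/2$. Any $l\in J$ may
be listed first, and then $\sigma_l>0$. So Lemma~\ref{lem:cuts} forces
$e_l=1$ and $f_l=2$ for every $l\in J$. Hence $B_{a,c}=K_c$ at the general
points of these components. The corresponding lines
$\bigwedge^2K_c\otimes c$ span a subspace $\Lambda'\subset\Lambda(g)$.

For general $z,z'\in V^*$, the contractions give a surjection
$$(\iota_z,\iota_{z'}):\Lambda'\oplus\Lambda'\to E_J.$$
By dimension it is an isomorphism. For any $z''\in V^*$ we can therefore
write $\iota_{z''}=\iota_zP+\iota_{z'}Q$ on $\Lambda'$, with
$P,Q\in\operatorname{End}(\Lambda')$. If $z''=\alpha z+\beta z'$ on
$K_c$, then $P$ and $Q$ act on $\bigwedge^2K_c\otimes c$ as $\alpha$ and
$\beta$. Being eigenvalues, $\alpha$ and $\beta$ are constant along each
$Z_l$, $l\in J$. It follows that the plane $K_c$ is constant too.

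As $\dim Z_l=k$, each of these components is the product of a line with
the whole of $X'$. Let $U\subset V$ be the sum of the corresponding
planes and $u=\dim U$. Then $g(U,\cdot,\cdot)=0$ and $E_J=U\otimes C$, so
$\gamma=\frac u2\dim C$. On the other hand, the forms that kill some
subspace of dimension $u$ form a closed set containing $\cG$, of
codimension at least
$$\Bigl(um-\binom{u+1}{2}\Bigr)\dim C-u(m-u).$$
Since $\dim C\geq k\geq m\geq3$, this exceeds $\frac u2\dim C$ by at least
$u(m-2)(m-u/2)>0$. The contradiction proves the Claim.

Thus all the $e_l$ vanish and $\gamma=0$, so $g$ is general in $M$.
Equality in \eqref{eq:upper} shows that $\cD_g$ dominates
$Z_1\times\cdots\times Z_s$.

Next we check that $Z(g)$ is irreducible. The set of triples
$(g,q,q')\in M\times\Sigma^2$ with $q,q'\in Z(g)$ is locally defined by
$2(m-1)$ equations. Over the pairs with $c\neq c'$ it is a vector bundle.
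The part with $c=c'$ and $a\neq a'$ has codimension $(k-1)+(2m-3)$. The
part with $q=q'$ has codimension $(m+k-2)+(m-1)$. Both numbers exceed
$2(m-1)$, so the set of triples is irreducible. Hence so is the general
$Z(g)$. Therefore $\cP$ is the closure of the union of the $Z(g)^s$ for
general $g\in M$, and it is invariant under permutations.

iii) We count the pairs made of a tuple in $\Sigma^s$ and a form $g$ in
two ways. By \eqref{eq:G} and the proof of ii),
$$s(m+k-2)+\dim M-ms+p=\dim M+s(k-1).$$
So $p=s$, and $E^{(1)}$ is spanned by the tensors
$a_l\otimes a_l\otimes c_l$. Since the $a_l\otimes c_l$ are independent,
each $b_l$ is proportional to $a_l$.
\end{proof}

We turn to case B). The key fact is that the span of a scheme disjoint
from a diagonal cannot be too close to symmetric.

\begin{lem}\label{lem:plucker}
Fix two modes in the $i$-th block, and let $\tau$ be the involution of
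$\cW$ that exchanges them. Let $Z\subset Y$ be a finite scheme such that
these two factors are not proportional at any point of $Z$. Then
$$\dim\Span{Z}\leq2n_i\dim(1-\tau)\Span{Z}.$$
\end{lem}

\begin{proof}
Trivialize the line bundles of all the modes on $Z$. In the algebra
$H^0(\mathcal O_Z)$, let $A$ and $B$ be the images of the linear forms in the
two modes, and $R$ the image of the multilinear forms in the others. Then
$\dim\Span{Z}=\dim ABR$ and $\dim(1-\tau)\Span{Z}=\dim\Omega R$.

For general $z,z'$ the element $\omega(z,z')$ is a unit. The identity
$$\omega(z,z')\,a(z'')=a(z')\,\omega(z,z'')-a(z)\,\omega(z',z'')$$
shows that $\omega(z,z')AR\subset a(z')\Omega R+a(z)\Omega R$. Hence
$\dim ABR\leq n_i\dim AR\leq2n_i\dim\Omega R$.
\end{proof}

\begin{pro}\label{pro:B}
In case B), every asymmetric family $\cD$ of length $s$ has
$w(\cD)<s(x+1)$.
\end{pro}

\begin{proof}
List as $\tau_1,\tau_2,\ldots$ the transpositions of two modes in the same
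block. Let $Y_j\subset Y$ be the smooth subvariety fixed by
$\tau_1,\ldots,\tau_{j-1}$. After shrinking $\cD$, each summand stays in
one set $Y_j\setminus Y_{j+1}$.

At a general member of $\cD$, let $W_j$ be the span of the affine tangent
spaces to $Y_j$ at the summands in $Y_j\setminus Y_{j+1}$. Put
$W=\sum W_j$. Differentiating the sum map gives
$w(\cD)\leq\dim(W\cap\cS)$.

The operator $1-\tau_j$ kills $\cS$ and every $W_{j'}$ with $j'>j$. Also
$W_j$ is the span of a union of double points of $Y_j$, to which
Lemma~\ref{lem:plucker} applies. Therefore
$$\dim W-\dim(W\cap\cS)\geq\sum_j\dim(1-\tau_j)W_j
\geq\frac1{2n}\sum_j\dim W_j\geq\frac{\dim W}{2n}.$$
So $w(\cD)\leq(1-\frac1{2n})s(y+1)$. This is less than $s(x+1)$, because
$y+1>2n(y-x)$.
\end{proof}

In case C) we separate the last mode. Write $\cW=\cW_0\otimes V_r$ and
$\cS=\cS_0\otimes V_r$, so that $L=\log_2\dim\cW_0$. Let
$X_0\subset Y_0\subset\p(\cW_0)$ be the corresponding varieties, of
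dimensions $x_0$ and $y_0$, and let $\pi:\cW_0\to\cW_0/\cS_0$ be the
quotient map. We need the following form of the edge isoperimetric
inequality \cite{Ha}.

\begin{lem}\label{lem:iso}
Let $F,\Delta\subset\Z^q$ be finite non empty sets, with $\Delta$ affinely
independent. Then
$|\Delta|\,|F|\leq|F+\Delta|\log_2(2|F+\Delta|)$.
\end{lem}

\begin{proof}
A subgraph of a grid with $\nu$ vertices has at most
$\frac\nu2\log_2\nu$ edges. To see this, split the vertices by a
hyperplane orthogonal to an axis into non empty parts of sizes
$\nu_1\leq\nu_2$. At most $\nu_1$ edges cross it. We conclude by
induction, since
$\nu_1\log_2\nu_1+\nu_2\log_2\nu_2+2\nu_1\leq\nu\log_2\nu$.

Now join $(v,0)$ to $(v+\delta,1)$ for $v\in F$ and $\delta\in\Delta$. The
vectors $(\delta,1)$ are linearly independent, so this graph embeds in a
grid. It has $|\Delta|\,|F|$ edges and at most $2|F+\Delta|$ vertices.
\end{proof}

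\begin{lem}\label{lem:growth}
Fix two modes in the same block, with factors $a,b$. Let
$\Gamma\subset Y_0$ be irreducible. Suppose that its images under $a$ and
$(a,b)$ have dimensions $\alpha$ and $\alpha+u$, with
$1\leq u\leq\alpha$. Let $H$ be a space of restrictions to $\Gamma$ of
multilinear forms in the other modes. Then, on $\Gamma$,
$$\dim\Omega H\geq\frac{\alpha u}{8L^2}\dim H.$$
\end{lem}

\begin{proof}
Since $\Omega$ does not vanish on $\Gamma$, the case $\alpha\leq2$ is
clear. Assume $\alpha\geq3$ and $H\neq0$. Put $v=\lfloor u/2\rfloor$ and
$v'=\alpha-1-v$. Then $v\leq u-1$, $v+1\geq u/2$ and $v'\geq\alpha/4$.

Trivialize all the line bundles near a general point of $\Gamma$, where
the two factors take independent values $a_0,b_0$. The differentials
$da(z)$ with $z(a_0)=0$ span a space $D$ of dimension $\alpha$. Let $K$ be
the annihilator of $a_0$ and $b_0$. Then $\dim da(K)\geq\alpha-1$, and
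$db(K)$ has dimension at least $u-1$ modulo $D$.

Choose $z_1,\ldots,z_v\in K$ such that the functions $\eta_j=b(z_j)$ have
independent differentials modulo $D$. Let $D'\supset D$ be a complement
to these differentials in the cotangent space. The condition
$db(z)\in D'$ has codimension $v$ in $K$. So there are
$z'_1,\ldots,z'_{v'}\in K$ satisfying it for which the functions
$\xi_i=a(z'_i)$ have independent differentials. Complete the $\xi_i$ and
$\eta_j$ to local coordinates, using functions with differentials in
$D'$.

Order the monomials by increasing total degree, then by decreasing degree
in the $\eta_j$, then lexicographically. Choose $z_0$ with $z_0(a_0)=0$
and $z_0(b_0)=1$. The first monomial of $\omega(z'_i,z_0)$ is $\xi_i$. For
$j\geq1$ the first monomial of
$$\omega(z'_i,z_j)=\xi_i\eta_j-a(z_j)b(z'_i)$$
is $\xi_i\eta_j$, because the quadratic part of the second product
involves no $\eta$.

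Let $F$ be the set of exponents of the first monomials of $H$, so that
$|F|=\dim H$. The corresponding set for $\Omega H$ contains
$F+\Delta_1+\Delta_2$. Here $\Delta_1$ and $\Delta_2$ are the exponents of
$\{\xi_1,\ldots,\xi_{v'}\}$ and $\{1,\eta_1,\ldots,\eta_v\}$. Since
$2\dim\Omega H\leq\dim\cW_0=2^L$, two applications of Lemma~\ref{lem:iso}
give $\dim\Omega H\geq v'(v+1)|F|/L^2$.
\end{proof}

\begin{lem}\label{lem:excess}
Let $\Gamma_1,\ldots,\Gamma_q\subset Y_0$ be irreducible varieties
containing linearly independent points $p_l\in\Gamma_l$. Put
$t=\dim\pi\Span{\Gamma_1,\ldots,\Gamma_q}$. Then
$$\sum_l(\dim\Gamma_l-x_0)\leq\kappa t,\qquad
\kappa=4L^2\sum_id_i^2(d_i-1)n_i.$$
\end{lem}

\begin{proof}
We first assign to each $\Gamma_l$ and each pair of modes in a block an
integer $u\geq0$. Suppose that the projection of $\Gamma_l$ to the $i$-th
block has dimension at least $n_i$. Choose a mode of this block in which
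the image of $\Gamma_l$ has the largest dimension $\alpha$. Then
$n_i/d_i\leq\alpha\leq n_i-1$. For a pair containing this mode, define $u$
by letting $\alpha+u$ be the dimension of the projection to the pair. Note
that $u\leq\alpha$. In all other cases put $u=0$. By subadditivity of
transcendence degree, $\dim\Gamma_l-x_0$ is at most the sum of these
integers over all pairs.

Now fix one pair in the $i$-th block, and let $u_l$ be the integer assigned
to $\Gamma_l$. Renumber so that $u_1\geq u_2\geq\cdots$. Consider the
multilinear forms in the other modes that vanish on
$\Gamma_1,\ldots,\Gamma_{l-1}$, and let $H_l$ be the space of their
restrictions to $\Gamma_l$. We have
$$l\leq\dim\Span{\Gamma_1,\ldots,\Gamma_l}\leq n_i^2(\dim H_1+\cdots+\dim H_l),
\qquad \sum_l\dim\Omega H_l\leq t.$$
Summation by parts and Lemma~\ref{lem:growth} give
$$\sum_lu_l\leq n_i^2\sum_lu_l\dim H_l\leq8L^2d_in_i\,t.$$
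It remains to add over the $\binom{d_i}2$ pairs in each block.
\end{proof}

\begin{pro}\label{pro:C}
In case C), every asymmetric family $\cD$ of length $s$ has
$w(\cD)<s(x+1)$.
\end{pro}

\begin{proof}
Put $k=n_r$ and write the members of $\cD$ as $T=\sum p_l\otimes c_l$,
with $p_l\in Y_0\setminus X_0$. The $p_l$ are independent by
Remark~\ref{rmk:minimal}. After shrinking and renumbering,
$\pi(p_1),\ldots,\pi(p_t)$ is a basis of $\pi\Span{p_1,\ldots,p_s}$ for a
fixed $t\geq1$. Given the points $p_l$, the tensor $T$ lies in
$(\Span{p_1,\ldots,p_s}\cap\cS_0)\otimes V_r$, a space of dimension
$k(s-t)$.

Fix $p_1,\ldots,p_t$ and take an irreducible component of the set of
possible $(p_{t+1},\ldots,p_s)$. Let $\Gamma_l$, for $l>t$, be the closures
of its projections to $Y_0$. Their span is mapped by $\pi$ into a space
of dimension $t$. By Lemma~\ref{lem:excess} the component has dimension
at most $(s-t)x_0+\kappa t$. Since $x+1=x_0+k$, we obtain
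\begin{align*}
w(\cD)&\leq ty_0+(s-t)x_0+\kappa t+k(s-t)\\
&=s(x+1)-t\bigl(k-\kappa-(y_0-x_0)\bigr).
\end{align*}
Finally $k-\kappa\geq4L^2\sum_{d_i\geq2}d_i^2n_i>\sum_i(d_i-1)(n_i-1)=y_0-x_0$.
\end{proof}

We can now put the three cases together.

\begin{thm}\label{thm:main}
Let $\cS$ be admissible.
\begin{itemize}
\item[i)] The tensors in $\cS$ of rank at most $s$ form a set of dimension
  at most $s(x+1)$.
\item[ii)] If $h\leq\lceil N/(x+1)\rceil$ and $X$ is not $h$-defective, a
  general tensor in $\Sec_h(X)$ has rank and symmetric rank $h$.
\item[iii)] If the $(h+1)$-secant map of $X$ is generically finite, a
  general tensor in $\Sec_h(X)$ has rank $h$ and a unique decomposition
  into $h$ decomposable tensors.
\end{itemize}
\end{thm}

\begin{proof}
Point i) follows from Propositions~\ref{pro:A}, \ref{pro:B}
and~\ref{pro:C}, and Remark~\ref{rmk:asymmetric}. In ii) the cone over
$\Sec_h(X)$ has dimension greater than $(h-1)(x+1)$, so i) applies.

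In iii) the $h$-secant map is generically finite as well, so the rank is
$h$. By Theorem~\ref{thm:MM} it is enough to show that all the summands of
any minimal decomposition lie on $X$. Suppose not. Then some family $\cD$
of length $h$ dominates the cone over $\Sec_h(X)$ and has a summand
outside $X$. In particular $w(\cD)=h(x+1)$. In cases B) and C) this
contradicts Remark~\ref{rmk:asymmetric} and Propositions~\ref{pro:B}
and~\ref{pro:C}.

In case A), append to $\cD$ a general point of the cone over $X$. The new
sums are dense in the cone over $\Sec_{h+1}(X)$, and by ii) the general
one has rank $h+1$. So we get a family of length $h+1$ for which equality
holds in Proposition~\ref{pro:A}. The associated variety
$\cP\subset\Sigma^{h+1}$ has the form $\cP'\times\Sigma$. Being invariant
under permutations, it is the whole of $\Sigma^{h+1}$. By
Proposition~\ref{pro:A} iii) all the summands lie on $X$, a contradiction.
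\end{proof}

\begin{rmk}\label{rmk:limits}
The spaces $S^dV$ with $d\geq3$ are not admissible, and our arguments do not
decide the generic Comon problem for them. In the chain
$S^3V\subset S^2V\otimes V\subset V^{\otimes3}$, the first inclusion
preserves the rank of a general element by \cite{Li}, and the second does
by Theorem~\ref{thm:cubical} below. The two statements do not compose,
since a general cubic is a special point of $S^2V\otimes V$. We also
leave open the formats $S^2\C^m\otimes\C^k$ with $k<m$, for which the last
inequality in the proof of Proposition~\ref{pro:A} i) fails.
\end{rmk}

\section{Application to partially symmetric tensor spaces}\label{sec:application}

For an admissible format, Theorem~\ref{thm:main} converts each non
defectivity result into a statement on tensor rank. Throughout this
section we put
$$\rho=\frac{N}{x+1}.$$
We say that $\cS$ has the \emph{Comon property in rank $h$} if a general
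tensor in $\Sec_h(X)$ has rank $h$. We say that it is \emph{strongly
$h$-identifiable} if moreover this tensor has a unique minimal
decomposition into arbitrary decomposable tensors.

The first application contains the second theorem of the introduction.

\begin{thm}\label{thm:cubical}
Let $\cS=S^2\C^n\otimes\C^n$ with $n\geq3$, so that
$\rho=\frac{n^2(n+1)}{2(2n-1)}$. Then $\cS$ has the Comon property in every
rank $h\leq\lceil\rho\rceil$, and its general element has rank
$\lceil\rho\rceil$. It is strongly $h$-identifiable for
$h\leq\lfloor\rho\rfloor-1$.
\end{thm}

\begin{proof}
Condition A) holds. By \cite{Ab}, the embedding of
$\p^{n-1}\times\p^{n-1}$ in bidegree $(1,2)$ is not $h$-defective for any
$h$. We conclude by Theorem~\ref{thm:main}.
\end{proof}

For an arbitrary admissible format we use a theorem of Blomenhofer and
Casarotti \cite{BC}. It concerns an irreducible invariant cone of
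dimension $x+1$ in an irreducible representation of dimension $N$. Such a
cone is not $h$-defective for $h\leq\rho-(x+1)$, and its $h$-th secant
variety fills the space for $h>\rho+(x+1)$. With
Theorem~\ref{thm:main} this gives the following.

\begin{cor}\label{cor:all}
An admissible $\cS$ has the Comon property in every rank
$h\leq\rho-x-1$, and it is strongly $h$-identifiable for
$h\leq\rho-x-2$. The rank and the symmetric rank of its general element
both lie between $\rho$ and $\rho+x+2$.
\end{cor}

For instance, take tensors of order $d\geq4$ and side $n\geq3$ that are
symmetric in two modes. For fixed $d$ the number $\rho$ has order
$n^{d-1}$, and Corollary~\ref{cor:all} misses only $O(n)$ ranks.

For binary tensors, the main example in \cite{CM}, many symmetric modes
are allowed.

\begin{thm}
Let $\cS=S^{d_1}\C^2\otimes\cdots\otimes S^{d_r}\C^2$ with $r\geq5$ and
$\sum d_i\leq4r/3$. Then $\cS$ has the Comon property in every rank
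$h\leq\lceil\rho\rceil$, and its general element has rank
$$\lceil\rho\rceil=\Bigl\lceil\frac{(d_1+1)\cdots(d_r+1)}{r+1}\Bigr\rceil.$$
It is strongly $h$-identifiable for $h\leq\lfloor\rho\rfloor-1$.
\end{thm}

\begin{proof}
Here $x=r$ and $y=\sum d_i$, so condition B) holds. By \cite{LP}, no
Segre--Veronese embedding of $(\p^1)^r$ with $r\geq5$ is defective. We
conclude by Theorem~\ref{thm:main}.
\end{proof}

Our last application is to linear systems of forms. The symmetric rank of
a system is its simultaneous Waring rank.

\begin{thm}
Let $\cS=S^d\C^n\otimes\C^k$ with $d\geq3$ and $k\geq4d^5n(\log_2n)^2$. Put
$h_0=k\lfloor\rho/k\rfloor$. Then $\cS$ has the Comon property in every
rank $h\leq h_0$, and it is strongly $h$-identifiable for $h<h_0$. If
$n+k-1$ divides $\binom{n+d-1}{d}$, then a general system of $k$ forms of
degree $d$ in $n$ variables has tensor rank and simultaneous Waring rank
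$$\frac{k}{n+k-1}\binom{n+d-1}{d}.$$
\end{thm}

\begin{proof}
Condition C) holds with $L=d\log_2n$. By \cite[Theorem 2.3]{BCC}, $X$ is
not $h$-defective for $h\leq h_0$. Under the divisibility assumption
$h_0=\rho$, so $\Sec_{h_0}(X)=\p(\cS)$. We conclude by
Theorem~\ref{thm:main}.
\end{proof}

\end{document}
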